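\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\orb}{\mathrm{orb}}

\title{Rational points and orbits of bounded canonical height for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

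\begin{abstract}
Let $f$ be a composition of H\'enon maps over a number field $k$. Up to conjugation, this is the general polynomial automorphism of the plane with dynamical degree larger than one. We prove asymptotic formulas for the number of $k$-rational points, and for the number of $k$-rational orbits, of bounded canonical height. For a H\'enon map of degree $d$, the number of orbits of height at most $\log B$ is asymptotic to a constant times $B^{\max\{3/2,\sqrt d\}}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this article is to establish the analogue of Schanuel's theorem for the canonical heights of polynomial automorphisms of the affine plane. Throughout, $k$ is a number field and $h$ is the logarithmic Weil height on $k^2$ relative to $k$. Our normalizations are collected in Section \ref{prelim}.

A \emph{H\'enon map} is an automorphism $(x,y)\mapsto(y,p(y)-ux)$, where $u\in k^\times$ and $p\in k[y]$ has degree at least $2$. We fix a composition
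\begin{equation}\label{deff}
f=f_r\circ\dots\circ f_1,\qquad f_i(x,y)=(y,p_i(y)-u_ix),
\end{equation}
of $r\geq1$ such maps, and we put $d_i=\deg p_i$ and $\delta=d_1\cdots d_r$. Every polynomial automorphism of the plane over $k$ with dynamical degree larger than one is conjugate over $k$ to such an $f$ (see Lemma \ref{normalform}). The canonical heights of $f$ are
$$
\hh^{\pm}(P)=\lim_{n\to\infty}\delta^{-n}h\left(f^{\pm n}(P)\right),\qquad \hh=\hh^++\hh^- .
$$
They are due to Kawaguchi \cite{Kaw06,Kaw13}, who proved that $\hh$ has the Northcott property and that each of $\hh^+$ and $\hh^-$ vanishes exactly at the periodic points. Hence the number
$$
N(f,B)=\left|\left\{P\in k^2:\hh(P)\leq\log B\right\}\right|
$$
is finite. Since $\hh^\pm\circ f=\delta^{\pm1}\hh^\pm$, the product $\hh^+\hh^-$ is constant along orbits. Silverman \cite{Sil91} used such a product to measure orbits on K3 surfaces, and Kawaguchi \cite{Kaw06} did the same in the plane. We take
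$$
\hh_\orb(P)=2\sqrt{\hh^+(P)\hh^-(P)}
$$
as the height of the orbit $\{f^n(P):n\in\Z\}$, and we let $N_\orb(f,B)$ be the number of orbits in $k^2$ of height at most $\log B$.

The model for such counting problems is the theorem of Schanuel \cite{Sch79} on the Weil height of projective space. Hsia \cite{Hsia} took up the question for the canonical height of Call and Silverman \cite{CS}, through a zeta function proposed by Silverman. He treated certain maps of $\PP^1$ over global function fields, and Takehira \cite{Tak} later refined his asymptotic formula. Over number fields, Olechnowicz \cite{Ole} found the asymptotics for every endomorphism of projective space of degree at least two. For automorphisms of the plane, Silverman \cite{Sil94}, Denis \cite{Den} and Kawaguchi \cite{Kaw06} counted the points of bounded height inside a single orbit. However, as far as we know, not even the order of magnitude of $N(f,B)$ or $N_\orb(f,B)$ has been determined for any H\'enon map.

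In the results on endomorphisms the canonical height differs from the Weil height by a bounded function. Nothing of this kind holds here. For instance, $\hh=2h+O(1)$ on the line $x=y$, while $\hh=(1+1/d_r)h+O(1)$ on the line $x=0$. We solve both counting problems for all $f$ and all $k$.

\begin{theorem}\label{thmpoints}
Let $f$ be as in \eqref{deff}. Let $a$ be the largest entry of the triple
$$
\left(\frac32,\ \frac{2d_1}{d_1+1},\ \frac{2d_r}{d_r+1}\right)
$$
and let $b$ be the number of its entries equal to $a$. There is a constant $C_f>0$ such that, as $B$ tends to infinity,
$$
N(f,B)\sim C_f\,B^{a}(\log B)^{b-1}.
$$
\end{theorem}

\begin{theorem}\label{thmorbits}
Let $f$ be as in \eqref{deff} and let $d=\max\{d_1,\dots,d_r\}$. There is a constant $C'_f>0$ such that, as $B$ tends to infinity,
$$
N_\orb(f,B)\sim\left\lbrace
\begin{array}{ll}
C'_f\,B^{3/2},&\mbox{if $d=2$,}\\[2pt]
C'_f\,B^{\sqrt d},&\mbox{if $d\geq3$.}
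\end{array}\right.
$$
\end{theorem}

The constants, which also depend on $k$, are given in \eqref{const}, \eqref{constfib} and \eqref{constorb}. No exceptional set has to be removed. On the other hand, we do not obtain explicit error terms.

Both statements are deduced from Theorem \ref{mainthm}, which treats the heights $\alpha\hh^++\beta\hh^-$ for all $\alpha,\beta>0$. This generality is natural. The canonical heights of an arbitrary automorphism are obtained by conjugating it to the form \eqref{deff}, and already a cyclic permutation of the factors rescales $\hh^+$ and $\hh^-$.

The proof has two parts. First we sort the points by the sizes, at all places, of four consecutive coordinates of their orbit, and we sum lattice point estimates over these data. Sums of this kind over denominators appear in \cite{Sch79} and, for $S$-integers, in \cite{Bar}. In our case the classes are defined by nonlinear congruences. We bound each class in two ways and interpolate between the two bounds. An inequality for the local heights (Lemma \ref{key}) then shows that at most four of the infinitely many kinds of denominator affect the order of growth. In the second part we count the points with these denominators by adelic Poisson summation, following the method of Chambert-Loir and Tschinkel \cite{CLT} for vector groups.

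As an illustration, let $f$ be a single H\'enon map of degree $d$ over $\Q$. Write $\hh=\sum_v\lambda_v$ as a sum of local heights and put
$$
\omega_v=\int_{\Q_v^2}e^{-a\lambda_v(x,y)}\,dx\,dy,\qquad \omega=\omega_\infty\prod_p\left(1-\frac1p\right)^b\omega_p .
$$
Then
$$
N(f,B)\sim\left\lbrace
\begin{array}{ll}
\frac13\,\omega\,B^{3/2},&\mbox{if $d=2$,}\\[3pt]
\frac3{32}\,\omega\,B^{3/2}(\log B)^2,&\mbox{if $d=3$,}\\[3pt]
\frac{d}{2d+2}\,\omega\,B^{2d/(d+1)}\log B,&\mbox{if $d\geq4$.}
\end{array}\right.
$$
These formulas have the shape predicted by Batyrev, Manin and Peyre \cite{BM,Pey} for three different surfaces: $\PP^2$, the blow-up of $\PP^1\times\PP^1$ in a point, and $\PP^1\times\PP^1$. The exponent $\sqrt d$ in Theorem \ref{thmorbits} can be seen on the line $x=0$, where $\hh_\orb=2h/\sqrt d+O(1)$.

Kawaguchi \cite{Kaw13} constructed canonical heights for the regular automorphisms of affine space of any dimension. It would be interesting to know whether their counting functions always have asymptotics of the form $CB^a(\log B)^{b-1}$.

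\section{Preliminaries}\label{prelim}

For a place $v$ of $k$, let $k_v$ be the completion and let $|x|_v$ be the factor by which multiplication by $x$ scales Haar measure on $k_v$. The product formula holds, and
$$
h(x,y)=\sum_v\log\max\{1,|x|_v,|y|_v\}.
$$
If $v$ is finite, $\cO_v$ is the valuation ring, $q_v$ is the order of the residue field and $\sigma_v=1-1/q_v$. If $v$ is infinite, we put $\sigma_v=1$. We use Lebesgue measure on $\R$, twice Lebesgue measure on $\C$, and at a finite place the Haar measure giving $\cO_v$ volume $1$. The ad\`eles modulo $k$ then have volume $|\Delta_k|^{1/2}$, where $\Delta_k$ is the discriminant. We write $\rho_k$ for the residue of the Dedekind zeta function at $1$. For a finite set $S$ of places containing the infinite ones, $k_S=\prod_{v\in S}k_v$ and $\cO_S$ is the ring of $S$-integers.

The following normal form is that of Friedland and Milnor \cite{FM}. We recall the argument to show that no extension of $k$ is needed.

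\begin{lemma}\label{normalform}
A polynomial automorphism of the plane over $k$ whose iterates have unbounded degree is conjugate over $k$ to a map of the form \eqref{deff}.
\end{lemma}

\begin{proof}
By van der Kulk's theorem \cite{vdK}, the automorphism group is the amalgamated product, over their intersection, of the affine group and the group of triangular maps $(x,y)\mapsto(ax+p(y),by+c)$. Our automorphism is not conjugate into either factor, so it is conjugate to a cyclically reduced word of even length. Apply the Bruhat decomposition to the affine letters. We obtain a conjugate which is a composition of maps $(x,y)\mapsto(b_iy+c_i,a_ix+p_i(y))$ with $\deg p_i\geq2$. Each of these is $T_i\circ g_i$, where $g_i$ is a H\'enon map and $T_i(x,y)=(b_ix+c_i,y)$. Since every $g_i\circ T_j$ is a H\'enon map, conjugation by the last $T_i$ finishes the proof.
\end{proof}

We extend $p_i$, $u_i$ and $d_i$ to all $i\in\Z$ with period $r$, and we define $D_n$, for $n\in\Z$, by $D_0=1$ and $D_n=d_nD_{n-1}$. A point $P=(x_0,x_1)$ determines a sequence $(x_n)_{n\in\Z}$ through
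\begin{equation}\label{rec}
x_{n+1}+u_nx_{n-1}=p_n(x_n),
\end{equation}
and $f^n(P)=(x_{nr},x_{nr+1})$. For $P\in k_v^2$ we put
$$
\ell^v(P)=\left(\log\max\{1,|x_n|_v\}\right)_{n\in\Z}.
$$

\begin{definition}
Let $c\geq0$. A sequence $\ell=(\ell_n)_{n\in\Z}$ of non-negative real numbers is \emph{$c$-admissible} if, for every $n$, none of the numbers $\ell_{n-1}$, $d_n\ell_n$, $\ell_{n+1}$ exceeds the maximum of the other two by more than $c$. A $0$-admissible sequence is called \emph{tropical}. We write $\|\ell\|=\max\{\ell_0,\ell_1\}$.
\end{definition}

Let $S_0$ be a finite set of places, containing the infinite ones and those dividing $\Delta_k$, outside which the $p_i$ have integral coefficients and unit leading coefficient and the $u_i$ are units. By \eqref{rec}, there are constants $c_v$, equal to $0$ for $v\notin S_0$, such that $\ell^v(P)$ is $c_v$-admissible for every $P\in k_v^2$. For $v\notin S_0$, the sequence $\ell^v(P)/\log q_v$ is tropical and has integer entries. We call it the \emph{type} of $P$ at $v$.

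\begin{lemma}\label{green}
Let $\ell$ be $c$-admissible and put $L_n=\max\{\ell_n,\ell_{n+1}\}$. The limits
$$
g^+(\ell)=\lim_{n\to\infty}L_n/D_n,\qquad g^-(\ell)=\lim_{n\to\infty}D_{-n}L_{-n}
$$
exist, and the following hold.
\begin{enumerate}[(i)]
\item For $n\geq0$, both $L_n/D_n$ and $D_{-n}L_{-n}$ are at most $\|\ell\|+c$, and
$$
\left|g^+(\ell)-L_n/D_n\right|\leq(\|\ell\|+c)/D_n,\qquad
\left|g^-(\ell)-D_{-n}L_{-n}\right|\leq D_{-n}(\|\ell\|+c).
$$
\item Suppose $\ell$ is tropical. If $\ell_{j+1}\geq\ell_j$, then $\ell_{n+1}=d_n\ell_n$ for all $n>j$ and $g^+(\ell)=\ell_{j+1}/D_j$. If $\ell_j\geq\ell_{j+1}$, then $\ell_{n-1}=d_n\ell_n$ for all $n\leq j$ and $g^-(\ell)=D_j\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\ell_n$ and $d_n$ by $\ell_{1-n}$ and $d_{1-n}$ replaces $D_n$ by $1/D_{-n}$. It is therefore enough to treat $g^+$.

We have $L_{n+1}\leq d_{n+1}L_n+c$, so $(L_n+c)/D_n$ is non-increasing. This gives the existence of the limit, the bound $L_n/D_n\leq\|\ell\|+c$ and the inequality $g^+(\ell)\leq(L_n+c)/D_n$.

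For the lower bound we may assume $L_n>\|\ell\|+c$. Let $i\geq1$ be the least index with $\ell_{i+1}>\|\ell\|+c$. Then $i\leq n$ and $\ell_{i+1}>\max\{\ell_i,c\}$. Whenever $\ell_{j+1}>\max\{\ell_j,c\}$, we have $d_{j+1}\ell_{j+1}-c>\ell_{j+1}>\ell_j$, and admissibility forces
$$
\ell_{j+2}\geq d_{j+1}\ell_{j+1}-c>\ell_{j+1}.
$$
So, for $j\geq i$, we have $L_j=\ell_{j+1}$ and $(L_j-c)/D_j$ is non-decreasing. Hence $g^+(\ell)\geq(L_n-c)/D_n$.

Finally, let $\ell$ be tropical with $\ell_{j+1}\geq\ell_j$. If $\ell_{j+1}=0$, then $\ell=0$. Otherwise $d_{j+1}\ell_{j+1}>\ell_j$, so $\ell_{j+2}=d_{j+1}\ell_{j+1}$, and (ii) follows by induction.
\end{proof}

By (i), the functions $G_v^\pm(P)=g^\pm(\ell^v(P))$ are continuous on $k_v^2$. They are the local canonical heights studied in \cite{Kaw13,Ing}. For $P\in k^2$ we have $\ell^v(P)=0$ at almost all places, so $\hh^\pm(P)=\sum_vG_v^\pm(P)$.

We end this section with two classical results. The first follows from \cite[Chapter V, \S1, Theorem 0]{Lang} by taking differences.

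\begin{lemma}\label{box}
For each place $v$, let $z_v\in k_v$ and $R_v\in|k_v^\times|_v$, with $R_v=1$ for almost all $v$. The number of $x\in k$ with $|x-z_v|_v\leq R_v$ for all $v$ is $O_k\left(1+\prod_vR_v\right)$.
\end{lemma}

\begin{theorem}[Delange \cite{Del}]\label{delange}
Let $Z(s)=\sum_{n\geq1}z_nn^{-s}$, with $z_n\geq0$, converge for $\Re s>1$. Suppose that $Z$ extends meromorphically to a neighbourhood of $\Re s\geq1$ with no pole other than $s=1$, and that $(s-1)^bZ(s)\to L$ as $s\to1$, for an integer $b\geq1$. Then
$$
\sum_{n\leq X}z_n=\left(\frac{L}{(b-1)!}+o(1)\right)X(\log X)^{b-1}.
$$
\end{theorem}

The case $L=0$ follows from the case $L>0$ by adding $\zeta(s)^b$.

\section{A generalization}\label{general}

Here we state the result from which both theorems of the introduction will follow. Fix real numbers $\alpha,\beta>0$ and put
$$
\lambda=\alpha g^++\beta g^-,\qquad\lambda_v=\alpha G_v^++\beta G_v^-,
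$$
and
$$
N_{\alpha,\beta}(B)=\left|\left\{P\in k^2:\alpha\hh^+(P)+\beta\hh^-(P)\leq\log B\right\}\right|.
$$

\begin{definition}
The \emph{basic types} are the tropical sequences $E_j$, $F_j$, $M_j$, for $j\in\Z$, with the entries shown below. The table also defines an integer $\kappa(\tau)$ for each of them.
$$
\begin{array}{c|l|c|c|c}
\tau&\mbox{entries}&\kappa(\tau)&g^+(\tau)&g^-(\tau)\\ \hline
E_j&(\ell_j,\ell_{j+1})=(1,1)&3&1/D_j&D_j\\
F_j&(\ell_{j-1},\ell_j,\ell_{j+1})=(1,0,1)&2&1/D_j&D_{j-1}\\
M_j&(\ell_{j-1},\ell_j,\ell_{j+1})=(d_j,1,d_j)&d_j+2&1/D_{j-1}&D_j
\end{array}
$$
\end{definition}

The remaining entries and the last two columns are given by Lemma \ref{green}(ii). One may think of $\tau$ as the list of pole orders of the functions $x_n$ along a divisor at infinity, and of $\kappa(\tau)$ as the pole order of $dx_0\wedge dx_1$.

The quotients $\kappa(\tau)/\lambda(\tau)$ tend to $0$ as $|j|\to\infty$. Let $a=a(\alpha,\beta)$ be their maximum over all basic types, let $\cT$ be the set of basic types attaining it, and put $b=|\cT|$. We say that $(\alpha,\beta)$ is \emph{fibred} if $\cT=\{F_j\}$ for some $j$.

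If $(\alpha,\beta)$ is not fibred, we set
\begin{equation}\label{const}
C(\alpha,\beta)=\frac{a^{b-1}\rho_k^{\,b}}{(b-1)!\,|\Delta_k|\prod_{\tau\in\cT}\kappa(\tau)}\prod_v\sigma_v^b\,\omega_v,
\qquad\omega_v=\int_{k_v^2}e^{-a\lambda_v(P)}\,dP .
\end{equation}
If $\cT=\{F_j\}$, let $P_{z,y}$ be the point with $(x_j,x_{j+1})=(z,y)$, and set
\begin{equation}\label{constfib}
C(\alpha,\beta)=\frac{\rho_k}{2|\Delta_k|^{1/2}}\sum_{z\in k}\prod_v\sigma_v\,\omega_v(z),
\qquad\omega_v(z)=\int_{k_v}e^{-a\lambda_v(P_{z,y})}\,dy .
\end{equation}

\begin{theorem}\label{mainthm}
Let $f$ be as in \eqref{deff} and let $\alpha,\beta>0$. Then $b\leq4$, the expression defining $C(\alpha,\beta)$ converges to a positive number and, as $B$ tends to infinity,
$$
N_{\alpha,\beta}(B)\sim C(\alpha,\beta)\,B^a(\log B)^{b-1}.
$$
\end{theorem}

The value $b=4$ occurs, for example, for a quadratic H\'enon map and $(\alpha,\beta)=(2,1)$.

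\section{Proof of Theorems \ref{thmpoints} and \ref{thmorbits}}

In this section we assume Theorem \ref{mainthm}.

For Theorem \ref{thmpoints} we take $\alpha=\beta=1$. The values of $\kappa/\lambda$ at $E_0$, $F_1$ and $F_0$ are the three entries of the triple in the statement, because $d_0=d_r$. For $j\neq0$, the value at $E_j$ is at most $6/5$. For $j\in\{0,1\}$, the value at $M_j$ is $(d_j+2)/(d_j+1)\leq4/3$. For all other $j$, the values at $F_j$ and $M_j$ are smaller than $1$. This proves Theorem \ref{thmpoints}, with $C_f=C(1,1)$.

We turn to the orbits. There are only finitely many periodic points in $k^2$, and we disregard them. For the other points we define the \emph{slope}
$$
t(P)=\sqrt{\hh^-(P)/\hh^+(P)}.
$$
We have $t(f(P))=t(P)/\delta$, so each infinite orbit contains exactly one point with slope in $J=[5/4,5\delta/4)$. Writing $T=\log B$, we have to count the $P\in k^2$ with $t(P)\in J$ and $\hh_\orb(P)\leq T$.

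For $t>0$ we put $\hh_t=t\hh^++t^{-1}\hh^-$ and $w_t=t\hh^+-t^{-1}\hh^-$. Then
\begin{equation}\label{cosh}
\hh_t(P)=\hh_\orb(P)\cosh\log\frac{t}{t(P)},\qquad
w_t(P)=\hh_t(P)\tanh\log\frac t{t(P)},\qquad
\hh_t^2=\hh_\orb^2+w_t^2 .
\end{equation}
Likewise, for the weights $(t,1/t)$ and a basic type $\tau$,
$$
\frac{\kappa(\tau)}{\lambda(\tau)}=\frac{a_\tau}{\cosh\log(t/t_\tau)},\qquad\mbox{where}\quad
a_\tau=\frac{\kappa(\tau)}{2\sqrt{g^+(\tau)g^-(\tau)}},\quad t_\tau=\sqrt{\frac{g^-(\tau)}{g^+(\tau)}}.
$$
The table gives
$$
a_{E_j}=\frac32,\quad a_{F_j}=\sqrt{d_j},\quad a_{M_j}=\frac{d_j+2}{2\sqrt{d_j}},\qquad
t_{E_j}=D_j,\quad t_{F_j}=t_{M_j}=\sqrt{D_{j-1}D_j}.
$$
The largest $a_\tau$ is $A=\max\{3/2,\sqrt d\}$, and no $M_j$ attains it. Call $t$ \emph{critical} if $t=t_\tau$ for a basic type with $a_\tau=A$. This $\tau$ is then unique. If $t$ is critical, the weights $(t,1/t)$ have $a=A$ and $\cT=\{\tau\}$. Otherwise $a(t,1/t)<A$. There is at least one critical $t$ in $J$, there are only finitely many, and neither endpoint of $J$ is critical.

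\begin{lemma}\label{critical}
Let $t$ be critical. For every sufficiently small $\eta>0$, the number of $P\in k^2$ with $\hh_\orb(P)\leq T$ and $|w_t(P)|<\eta\hh_t(P)$ is $(C(t,1/t)+o(1))e^{AT}$.
\end{lemma}

\begin{proof}
Let $t=t_\tau$. The heights $\hh_t\pm\epsilon w_t$ correspond to the weights $((1\pm\epsilon)t,(1\mp\epsilon)/t)$. Passing to these weights leaves $\lambda(\tau)$ unchanged, and multiplies every other value of $\lambda$ by at least $1-\epsilon$. We fix $\epsilon\in(0,1)$ so small that both pairs of weights still have $a=A$ and $b=1$. By Theorem \ref{mainthm},
\begin{equation}\label{tilt}
\left|\left\{P\in k^2:\hh_t(P)-\epsilon|w_t(P)|\leq U\right\}\right|\ll e^{AU}
\end{equation}
for all real $U$.

Let $\eta\leq\epsilon/2$ and consider a point as in the statement. By \eqref{cosh},
$$
\hh_t(P)-\hh_\orb(P)\leq\frac{w_t(P)^2}{\hh_t(P)}\leq\frac\epsilon2|w_t(P)|.
$$
If $|w_t(P)|\geq T^{1/3}$, it follows that $\hh_t(P)-\epsilon|w_t(P)|\leq T-\epsilon T^{1/3}/2$. By \eqref{tilt} there are $o(e^{AT})$ such points. If $|w_t(P)|<T^{1/3}$, then $\hh_t(P)\leq(T^2+T^{2/3})^{1/2}=T+o(1)$. Theorem \ref{mainthm} now gives the upper bound.

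Conversely, there are $(C(t,1/t)+o(1))e^{AT}$ points with $\hh_t(P)\leq T$, and all of them satisfy $\hh_\orb(P)\leq T$. Those with $|w_t(P)|\geq\eta\hh_t(P)$ have $\hh_t(P)-\epsilon|w_t(P)|\leq(1-\epsilon\eta)T$, so their number is $o(e^{AT})$.
\end{proof}

By \eqref{cosh}, the condition $|w_t(P)|<\eta\hh_t(P)$ says that $t(P)$ lies in an open interval around $t$. We take $\eta$ so small that these intervals, for the critical $t\in J$, are disjoint and contained in $J$. Let $K$ be their complement in the closure of $J$.

For $t\in K$, choose $\gamma>1$ with $\gamma\,a(t,1/t)<A$. By \eqref{cosh}, $\hh_t(P)\leq\gamma\hh_\orb(P)$ whenever $t(P)$ lies in a suitable neighbourhood of $t$. By Theorem \ref{mainthm}, this neighbourhood contributes $o(e^{AT})$ points. As $K$ is compact, the same holds for all of $K$. This proves Theorem \ref{thmorbits}, with
\begin{equation}\label{constorb}
C'_f=\sum_{t\in J\ \mathrm{critical}}C(t,1/t).
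\end{equation}

\section{Counting points of given types}\label{upper}

In this section we show that, outside a large finite set of places, the types in $\cT$ are the only non-zero types that matter. From now on, implied constants may depend on $k$, $f$, $\alpha$ and $\beta$.

We begin with two reductions. Since $N_{\alpha,\beta}(B)=N_{a\alpha,a\beta}(B^a)$ and $C(\alpha,\beta)=a^{b-1}C(a\alpha,a\beta)$, we may assume that $a=1$. Thus
\begin{equation}\label{aone}
\lambda(\tau)\geq\kappa(\tau)\ \mbox{ for every basic type $\tau$, with equality exactly for $\tau\in\cT$.}
\end{equation}
Next, we may use $(x_j,x_{j+1})$ as coordinates in place of $(x_0,x_1)$. This shifts all indices by $j$, permutes the factors of $f$ cyclically and replaces $(\alpha,\beta)$ by $(\alpha/D_j,\beta D_j)$. The Jacobian of the change of coordinates lies in $k^\times$, so $C(\alpha,\beta)$ is unchanged, by the product formula. We choose the least $j$ with $\beta D_j\geq1$. After the shift we have $\beta/d_0<1\leq\beta$. Applying \eqref{aone} to $E_0$, $F_1$ and $F_0$, we get
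\begin{equation}\label{weights}
\alpha+\beta\geq3,\qquad\frac\alpha{d_1}+\beta\geq2,\qquad\alpha+\frac\beta{d_0}\geq2,\qquad\alpha>1,\qquad\beta\geq1 .
\end{equation}
These assumptions remain in force for the rest of the article.

We put
$$
\theta_0=\frac{\beta-1}{\alpha+\beta-2},\qquad\theta_1=\frac{\alpha-1}{\alpha+\beta-2}.
$$
These numbers are non-negative, their sum is $1$, and
\begin{equation}\label{theta}
\beta-\theta_0\geq1,\qquad\alpha-\theta_1\geq1.
\end{equation}
For an admissible sequence $\ell$ we define
$$
\mu_i(\ell)=\ell_i+\min\{\ell_{i-1},\ell_{i+1}\},\qquad\mu=\theta_0\mu_0+\theta_1\mu_1,\qquad\Gamma=\lambda-\mu .
$$
The function $\mu$ will bound the logarithm of the number of points with given local sizes, while $\lambda$ gives their height. The next lemma compares the two.

We first make a remark on tropical sequences with integer entries. If $\|\ell\|\leq R$, there is a $j\in[0,R]$ with $\ell_{j+1}\geq\ell_j$ and a $j'\in[-R,0]$ with $\ell_{j'}\geq\ell_{j'+1}$. By Lemma \ref{green}, there are therefore only finitely many such sequences with $\|\ell\|\leq R$, and the non-zero ones have $g^\pm(\ell)>0$.

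\begin{lemma}\label{key}
Let $\ell$ be a non-zero tropical sequence. Then $\Gamma(\ell)>0$. If $\ell$ has integer entries, then $\Gamma(\ell)\geq1$, with equality if and only if $\ell\in\cT$. Moreover, one of the following holds:
\begin{enumerate}[(a)]
\item $\cT\subseteq\{F_0,E_0,F_1\}$;
\item $d_1=2$, $(\alpha,\beta)=(2,1)$ and $\cT=\{E_0,F_1,M_1,E_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\ell_0\geq\ell_1$. By Lemma \ref{green}(ii), $g^-(\ell)=\ell_0$ and $\mu_0(\ell)=\ell_0+\ell_1$. We distinguish three cases.

\emph{Case 1: $\ell_2\geq\ell_0$.} The maximum of $\ell_0$, $d_1\ell_1$, $\ell_2$ is attained twice, so $\ell_2=\max\{\ell_0,d_1\ell_1\}$. Also $g^+(\ell)=\ell_2/d_1$ and $\mu_1(\ell)=\ell_0+\ell_1$. Hence
$$
\Gamma(\ell)=\alpha\max\{\ell_0/d_1,\ell_1\}+(\beta-1)\ell_0-\ell_1 .
$$
As a function of $(\ell_0,\ell_1)$, this is linear on the cone spanned by $(1,1)$ and $(d_1,1)$, and on the cone spanned by $(d_1,1)$ and $(1,0)$. The three vectors correspond to $E_0$, $M_1$ and $F_1$, and by \eqref{weights}
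\begin{gather*}
\Gamma(E_0)=\alpha+\beta-2\geq1,\qquad\Gamma(F_1)=\frac\alpha{d_1}+\beta-1\geq1,\\
\Gamma(M_1)=d_1\left(\frac\alpha{d_1}+\beta\right)-d_1-1\geq d_1-1 .
\end{gather*}

In the other two cases $\ell_2<\ell_0$. This forces $\ell_0=d_1\ell_1$, and we get
\begin{equation}\label{right}
\Gamma(\ell)=\left(d_1(\beta-\theta_0)-1\right)\ell_1-\theta_1\ell_2+\alpha g^+(\ell).
\end{equation}

\emph{Case 2: $\ell_1\leq\ell_2<\ell_0$.} Now $g^+(\ell)=\ell_2/d_1$, so \eqref{right} is a linear function of $(\ell_1,\ell_2)$ on the cone spanned by $(1,d_1)$ and $(1,1)$. Its value at the first vector is $\Gamma(M_1)$. Its value at the second is
$$
\Gamma(E_1)=(d_1-1)(\beta-\theta_0)+\left(\frac\alpha{d_1}+\beta-2\right)\geq d_1-1 .
$$

\emph{Case 3: $\ell_2<\ell_1$.} By \eqref{theta} and \eqref{right}, $\Gamma(\ell)\geq\ell_1-\ell_2+\alpha g^+(\ell)$. This is positive, and it is larger than $1$ if $\ell$ has integer entries.

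So $\Gamma(\ell)>0$ in all cases. Consider a non-zero integer point of one of the three cones above, written as a combination of the two generators. In the cone spanned by $(d_1,1)$ and $(1,0)$, the coefficients are integers. In the other two, their sum is the positive integer $\ell_1$. Hence $\Gamma(\ell)\geq1$. Equality requires that the coefficients have sum $1$, and that the coefficient of $M_1$ vanish unless $d_1=2$. It can therefore occur only at a generator.

We have $\Gamma(E_0)=1$ only if $E_0\in\cT$, and $\Gamma(F_1)=1$ only if $F_1\in\cT$. If $\Gamma(M_1)=1$ or $\Gamma(E_1)=1$, then $d_1=2$ and $\alpha+2\beta=4$. Together with $\alpha+\beta\geq3$ and $\beta\geq1$, this gives $(\alpha,\beta)=(2,1)$. For these values the table shows that $E_0,F_1,M_1,E_1\in\cT$ and $F_0\notin\cT$.

So far we have not used that the inequality $\alpha>1$ is strict. The sequences with $\ell_1\geq\ell_0$ are therefore covered by the reflection $n\mapsto1-n$, which exchanges $\alpha$ with $\beta$, $\theta_0$ with $\theta_1$ and $d_0$ with $d_1$. For them, equality at $M_0$ or $E_{-1}$ would force $\alpha=1$, which is excluded. Thus every integer sequence with $\Gamma(\ell)=1$ belongs to $\cT$, and these sequences form a set as in (a) or (b).

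Conversely, the sum of any two adjacent entries of a basic type $\tau$ is at least $\kappa(\tau)-1$. Hence $\mu(\tau)\geq\kappa(\tau)-1$. For $\tau\in\cT$ this gives $\Gamma(\tau)\leq1$, and so $\Gamma(\tau)=1$.
\end{proof}

\begin{lemma}\label{gap}
There are constants $\eta\in(0,1/2]$ and $C_0>0$ such that
\begin{enumerate}[(i)]
\item $\Gamma(\ell)\geq\eta\|\ell\|-C_0c$ for every $c\geq0$ and every $c$-admissible $\ell$;
\item $\Gamma(\ell)\geq1+\eta\|\ell\|$ for every tropical $\ell\notin\cT\cup\{0\}$ with integer entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(\ell,c)$ such that $\ell$ is $c$-admissible and $\|\ell\|+c=1$. By Lemma \ref{green}(i), they form a compact set in the product topology, and $\Gamma$ is continuous on it. By Lemma \ref{key}, $\Gamma$ is positive where $c=0$. Hence $\Gamma+C_0c\geq\eta_0$ on this set, for some $C_0,\eta_0>0$. By homogeneity, (i) holds for all $\eta\leq\eta_0$.

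For tropical $\ell$ with $\|\ell\|\geq2/\eta_0$, we obtain $\Gamma(\ell)\geq1+\eta_0\|\ell\|/2$. Only finitely many sequences remain in (ii), and they satisfy $\Gamma(\ell)>1$. So (ii) holds once $\eta$ is small enough.
\end{proof}

For $P\in k_v^2$ and $\ell=\ell^v(P)$, we now define
$$
\lambda_v^\flat(P)=\left\lbrace
\begin{array}{ll}
\mu(\ell)+\eta\|\ell\|-C_0c_v,&\mbox{if $v\in S_0$,}\\
\lambda_v(P),&\mbox{if $v\notin S_0$ and the type of $P$ is in $\cT\cup\{0\}$,}\\
\mu(\ell)+\eta\|\ell\|+\log q_v,&\mbox{otherwise.}
\end{array}\right.
$$
By Lemma \ref{gap}, $\lambda_v^\flat\leq\lambda_v$. We put $h^\flat=\sum_v\lambda_v^\flat$ on $k^2$.

In the remainder of this section we set $q_v=2$ at the infinite places. For $P\in k^2$, let $\bn^v(P)=(n^v_{-1},n^v_0,n^v_1,n^v_2)$ consist of the entries of index $-1,0,1,2$ of $\ell^v(P)/\log q_v$, rounded up to integers. The functions $\mu_0$, $\mu_1$, $\mu$ and $\|\cdot\|$ involve only these four indices, so they make sense for such vectors.

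\begin{lemma}\label{classes}
Let $(\bn^v)_v$ be a family of vectors in $\Z_{\geq0}^4$, almost all zero. The number of $P\in k^2$ with $\bn^v(P)=\bn^v$ for all $v$ is
$$
\ll\prod_vq_v^{\mu(\bn^v)}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{box}, there are $\ll\prod_vq_v^{n_0^v}$ possibilities for $x_0$. Once $x_0$ is fixed, \eqref{rec} shows that $x_1$ satisfies, at each place, both
$$
|x_1|_v\leq q_v^{n_1^v}\qquad\mbox{and}\qquad|x_1-p_0(x_0)|_v\leq|u_0|_v\,q_v^{n_{-1}^v}.
$$
At each place we keep the condition with the smaller exponent. Lemma \ref{box} then leaves $\ll\prod_vq_v^{\min\{n_{-1}^v,n_1^v\}}$ possibilities for $x_1$. So the number of points is $\ll\prod_vq_v^{\mu_0(\bn^v)}$.

Choosing $x_1$ first and using $x_2+u_1x_0=p_1(x_1)$, we find in the same way that it is $\ll\prod_vq_v^{\mu_1(\bn^v)}$. The claim is the geometric mean of these two bounds with exponents $\theta_0$ and $\theta_1$.
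\end{proof}

Let $S\supseteq S_0$ be a finite set of places and let $\Omega\subset k_S^2$ be compact. We call $P\in k^2$ \emph{$(S,\Omega)$-regular} if $P\in\Omega$ and the type of $P$ lies in $\cT\cup\{0\}$ at every $v\notin S$.

\begin{proposition}\label{tail}
For every $\epsilon>0$ there is a finite set $S_1\supseteq S_0$ with the following property. For each finite $S\supseteq S_1$ there is a compact $\Omega\subset k_S^2$ such that, for all $B\geq2$,
$$
\left|\left\{P\in k^2:h^\flat(P)\leq\log B,\ P\mbox{ is not $(S,\Omega)$-regular}\right\}\right|\leq\epsilon B(\log B)^{b-1}.
$$
\end{proposition}

\begin{proof}
For $P\in k^2$ and $\tau\in\cT$, let $\fq_\tau$ be the product of the primes outside $S_0$ at which $P$ has type $\tau$. Let $V$ be the set of places outside $S_0$ at which its type is not in $\cT\cup\{0\}$. We call $\pi=(V,(\bn^v(P))_{v\in S_0\cup V})$ the \emph{profile} of $P$, and we put
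$$
X_\pi=\prod_{v\in S_0\cup V}q_v^{\mu(\bn^v)},\qquad
Y_\pi=\prod_{v\in S_0}q_v^{\eta\|\bn^v\|}\prod_{v\in V}q_v^{1+\eta\|\bn^v\|}.
$$
The profile and the ideals $\fq_\tau$ determine all the $\bn^v(P)$. For $\tau\in\cT$ we have $\lambda(\tau)=\kappa(\tau)$ and $\mu(\tau)=\kappa(\tau)-1$. Write $\fN$ for the norm. By Lemma \ref{classes}, the number of points with given $\pi$ and given $\fq_\tau$ is $\ll X_\pi\prod_\tau\fN(\fq_\tau)^{\kappa(\tau)-1}$. Each of them satisfies
$$
e^{h^\flat(P)}\gg X_\pi Y_\pi\prod_{\tau\in\cT}\fN(\fq_\tau)^{\kappa(\tau)},
$$
since rounding occurs only at the infinite places.

There are $O(Z)$ ideals of norm at most $Z$. Hence $\sum_{\fN(\fq)^\kappa\leq Z}\fN(\fq)^{\kappa-1}\ll Z$ for $Z>0$, and $\sum_{\fN(\fq)\leq Z}\fN(\fq)^{-1}\ll\log Z$ for $Z\geq2$. We apply the first estimate to one of the $\fq_\tau$ and the second to the others. It follows that the number of points of profile $\pi$ with $h^\flat(P)\leq\log B$ is
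\begin{equation}\label{profile}
\ll Y_\pi^{-1}B(\log B)^{b-1},
\end{equation}
uniformly in $\pi$.

By Lemma \ref{green}(i), the number of possible vectors $\bn^v$ with $\|\bn^v\|\leq R$ is $O((R+1)^4)$, uniformly in $v$. For $v\in V$ we have $\|\bn^v\|\geq1$. Therefore
$$
\sum_\pi Y_\pi^{-1}\ll\prod_{v\notin S_0}\left(1+O\left(q_v^{-1-\eta}\right)\right)<\infty .
$$
By \eqref{profile}, there is a finite set $\Pi$ of profiles such that all other profiles together contribute at most $\epsilon B(\log B)^{b-1}$ points. Let $S_1$ be the union of $S_0$ and the sets $V$ occurring in $\Pi$, and let $S\supseteq S_1$. The points with profile in $\Pi$ have type in $\cT\cup\{0\}$ outside $S$, and they form a bounded subset of $k_S^2$. We take $\Omega$ to be its closure.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We keep the assumptions of Section \ref{upper}. Lemma \ref{key} already shows that $b\leq4$ and that $\kappa(\tau)\leq4$ for $\tau\in\cT$. It remains to count the regular points.

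Let $v\notin S_0$, and write $q=q_v$ and $|\cdot|=|\cdot|_v$. For those of the following $\tau$ that lie in $\cT$, we define a subset $A_\tau=A_{\tau,v}$ of $k_v^2$:
\begin{gather*}
A_{F_0}=\{|x_0|\leq1,\ |x_1|=q\},\qquad A_{F_1}=\{|x_0|=q,\ |x_1|\leq1\},\qquad A_{E_0}=\{|x_0|=|x_1|=q\},\\
A_{M_1}=\{|x_1|=q,\ |x_0|=|x_2|=q^2\},\qquad A_{E_1}=\{|x_1|=q,\ |x_2|\leq q\}.
\end{gather*}
These sets are disjoint from each other and from $\cO_v^2$. Each $A_\tau$ is the set of points of type $\tau$, except that $A_{E_1}$ also contains the points of type $F_2$. This enlargement makes every $A_\tau$ invariant under translation by $\cO_v^2$. Indeed, the last two sets occur only if $d_1=2$, and then such a translation changes $x_2=p_1(x_1)-u_1x_0$ by an element of absolute value at most $q$.

Fix a finite set $S\supseteq S_0$. Let $\cA_S$ be the set of $P\in k^2$ that lie in $\cO_v^2\cup\bigcup_{\tau\in\cT}A_{\tau,v}$ for every $v\notin S$. For $P\in\cA_S$ we put
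$$
Q(P)=\prod_{\tau\in\cT}\ \prod_{v\notin S,\ P\in A_{\tau,v}}q_v^{\kappa(\tau)}.
$$
If $(\alpha,\beta)$ is not fibred, let $m_S$ be the Haar measure on $k_S^2$. If $\cT=\{F_0\}$, let
$$
m_S(\phi)=|\Delta_k|^{1/2}\sum_{z\in\cO_S}\int_{k_S}\phi(z,y)\,dy ,
$$
and if $\cT=\{F_1\}$, use the same formula with $\phi(y,z)$. Finally, set
$$
\nu_S=\frac{\rho_k^{\,b}\prod_{v\in S}\sigma_v^b}{(b-1)!\,|\Delta_k|\prod_{\tau\in\cT}\kappa(\tau)}\;m_S .
$$

\begin{lemma}\label{equi}
There are numbers $\gamma_S>0$, tending to $1$ as $S$ increases to the set of all places, such that for every continuous $\phi\geq0$ on $k_S^2$ with compact support we have, as $X\to\infty$,
$$
\sum_{P\in\cA_S,\ Q(P)\leq X}\phi(P)=\left(\gamma_S\,\nu_S(\phi)+o(1)\right)X(\log X)^{b-1}.
$$
\end{lemma}

\begin{proof}
Approximating $\phi$ from above and below, we may assume that it is smooth at the infinite places and locally constant at the finite ones. For $v\notin S$ let
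$$
\Phi_v(\,\cdot\,,s)=\mathbf 1_{\cO_v^2}+\sum_{\tau\in\cT}q_v^{-\kappa(\tau)s}\mathbf 1_{A_\tau},
$$
and consider
$$
Z(s)=\sum_{P\in\cA_S}\phi(P)Q(P)^{-s}=\sum_{P\in k^2}\phi(P)\prod_{v\notin S}\Phi_v(P,s).
$$
We take Fourier transforms with respect to the standard character $\psi=\prod_v\psi_v$ of the ad\`eles modulo $k$. For $v\notin S$, the conductor of $\psi_v$ is $\cO_v$. By translation invariance, the transform $\widehat A_\tau(\xi)$ of $\mathbf 1_{A_\tau}$ vanishes unless $\xi=(\xi_0,\xi_1)\in\cO_v^2$.

Let $\xi\in\cO_v^2$. The integral $I(\xi_i)=\int_{|x|=q}\psi_v(\xi_ix)\,dx$ equals $-1$ if $\xi_i$ is a unit, and $q-1$ otherwise. We have
$$
\widehat A_{F_0}(\xi)=I(\xi_1),\qquad\widehat A_{F_1}(\xi)=I(\xi_0),\qquad\widehat A_{E_0}(\xi)=I(\xi_0)I(\xi_1).
$$
For fixed $x_1$ with $|x_1|=q$, the values of $x_0$ allowed in $A_{E_1}$ form one ball of radius $q$, and those allowed in $A_{M_1}$ form $q-2$ such balls. So both transforms vanish if $\xi_0$ is a unit, while
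$$
\widehat A_{E_1}(0,\xi_1)=qI(\xi_1),\qquad\widehat A_{M_1}(0,\xi_1)=q(q-2)I(\xi_1).
$$
In particular, $|\widehat A_\tau(\xi)|\leq\widehat A_\tau(0)\leq q^{\kappa(\tau)-1}$ for all $\tau\in\cT$.

We expand the product over $v\notin S$ and apply the Poisson formula \cite[Chapter XIV]{Lang} to each term. The last bound gives absolute convergence for $\Re s>1$, and we obtain
\begin{equation}\label{poisson}
Z(s)=\frac1{|\Delta_k|}\sum_{\xi\in\cO_S^2}\widehat\phi(\xi)\prod_{v\notin S}\widehat\Phi_v(\xi,s),\qquad
\widehat\Phi_v(\xi,s)=1+\sum_{\tau\in\cT}q_v^{-\kappa(\tau)s}\widehat A_\tau(\xi).
\end{equation}
Here only those $\xi$ contribute whose coordinates lie in a fixed fractional ideal, and $\widehat\phi(\xi)$ decreases faster than any power of the archimedean size $|\xi|_\infty$.

We define $\cT_\xi\subseteq\cT$ by
$$
\cT_\xi=\left\lbrace
\begin{array}{ll}
\cT,&\mbox{if $\xi=0$,}\\
\cT\cap\{F_0\},&\mbox{if $\xi_0\neq0$ and $\xi_1=0$,}\\
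\cT\cap\{F_1\},&\mbox{if $\xi_0=0$ and $\xi_1\neq0$,}\\
\emptyset,&\mbox{if $\xi_0\xi_1\neq0$.}
\end{array}\right.
$$
Suppose that each non-zero $\xi_i$ is a unit at $v$. The formulas above show that $\widehat A_\tau(\xi)$ is $q^{\kappa(\tau)-1}+O(q^{\kappa(\tau)-2})$ for $\tau\in\cT_\xi$, and $O(q^{\kappa(\tau)-2})$ for the other $\tau\in\cT$. Since $\kappa(\tau)\leq4$, we get
\begin{equation}\label{factor}
\widehat\Phi_v(\xi,s)\prod_{\tau\in\cT_\xi}\left(1-q_v^{-1-\kappa(\tau)(s-1)}\right)=1+O\left(q_v^{-3/2}\right)
\end{equation}
for $\Re s>15/16$, with an absolute implied constant. There are $O_\phi(\log(2+|\xi|_\infty))$ other places $v\notin S$, and at these the left side of \eqref{factor} is bounded by an absolute constant.

The product $R_\xi(s)$ of the left sides of \eqref{factor}, over all $v\notin S$, is thus holomorphic for $\Re s>15/16$. It is bounded there by a fixed power of $2+|\xi|_\infty$. Let $\zeta_S$ be the Dedekind zeta function without its Euler factors at $S$. Then \eqref{poisson} becomes
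$$
Z(s)=\frac1{|\Delta_k|}\sum_{\cT'\subseteq\cT}\Bigg(\sum_{\xi:\ \cT_\xi=\cT'}\widehat\phi(\xi)R_\xi(s)\Bigg)\prod_{\tau\in\cT'}\zeta_S\left(1+\kappa(\tau)(s-1)\right).
$$
The inner sums converge uniformly. Hence $Z$ is meromorphic for $\Re s>15/16$, its only possible pole is $s=1$, and
$$
\lim_{s\to1}(s-1)^bZ(s)=\frac{\rho_k^{\,b}\prod_{v\in S}\sigma_v^b}{|\Delta_k|\prod_{\tau\in\cT}\kappa(\tau)}\sum_{\xi:\ \cT_\xi=\cT}\widehat\phi(\xi)R_\xi(1).
$$

Put $\gamma_S=R_0(1)$. This is positive, and it tends to $1$ by \eqref{factor}. We claim that the last sum is $\gamma_Sm_S(\phi)$. If $(\alpha,\beta)$ is not fibred, only $\xi=0$ occurs and the claim is clear. If $\cT=\{F_0\}$, the sum runs over $\xi=(\xi_0,0)$ with $\xi_0\in\cO_S$. For these $R_\xi=R_0$, and the Poisson formula in one variable gives $\sum_{\xi_0}\widehat\phi(\xi_0,0)=m_S(\phi)$. The case $\cT=\{F_1\}$ is symmetric. The lemma now follows from Theorem \ref{delange}.
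\end{proof}

Let $\lambda_S=\sum_{v\in S}\lambda_v$, a continuous function on $k_S^2$. For $\phi$ as in Lemma \ref{equi}, put
$$
N_S(\phi,B)=\sum_{P\in\cA_S,\ Q(P)e^{\lambda_S(P)}\leq B}\phi(P).
$$
By a partition of unity, $\phi$ is a finite sum of functions on whose supports $\lambda_S$ has arbitrarily small oscillation. Applying Lemma \ref{equi} to each of them, we find
\begin{equation}\label{trunc}
N_S(\phi,B)=\left(\gamma_S\,\nu_S\big(\phi e^{-\lambda_S}\big)+o(1)\right)B(\log B)^{b-1}.
\end{equation}

\begin{lemma}\label{compare}
Let $\epsilon$, $S$ and $\Omega$ be as in Proposition \ref{tail}. If $0\leq\phi\leq1$ and $\phi=1$ on $\Omega$, then for $B\geq2$
$$
\left|N_{\alpha,\beta}(B)-N_S(\phi,B)\right|\leq\epsilon B(\log B)^{b-1}.
$$
\end{lemma}

\begin{proof}
A regular point $P$ lies in $\cA_S$ and satisfies $\phi(P)=1$ and $\log Q(P)=\sum_{v\notin S}\lambda_v(P)$. It therefore contributes equally to both counts. Any other point changes the difference by at most $1$. By Proposition \ref{tail}, it is enough to show that every point contributing to either count has $h^\flat(P)\leq\log B$.

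For $N_{\alpha,\beta}(B)$ this follows from $\lambda_v^\flat\leq\lambda_v$. For $N_S(\phi,B)$ we also need $\lambda_v^\flat\leq\kappa(\tau)\log q_v$ on $A_\tau$. This is an equality at the points of type $\tau$. The points of type $F_2$ in $A_{E_1}$ occur only in case (b) of Lemma \ref{key}, where $\theta_0=0$. There $\mu(F_2)=\mu_1(F_2)=1$ and $\|F_2\|=2$, so $\lambda_v^\flat=(2+2\eta)\log q_v\leq3\log q_v$.
\end{proof}

We can now complete the proof of Theorem \ref{mainthm}. By \eqref{trunc} and Lemma \ref{compare}, the upper and lower limits of $N_{\alpha,\beta}(B)/(B(\log B)^{b-1})$ are both within $\epsilon$ of $\gamma_S\nu_S(\phi e^{-\lambda_S})$. Since $\epsilon$ is arbitrary, this quotient has a finite limit $C$. Letting $\phi$ increase to $1$, we see that $\nu_S(e^{-\lambda_S})$ is finite and that $|C-\gamma_S\nu_S(e^{-\lambda_S})|\leq\epsilon$ for every finite $S\supseteq S_1$. Hence
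\begin{equation}\label{limit}
C=\lim_S\nu_S\big(e^{-\lambda_S}\big).
\end{equation}

Suppose that $(\alpha,\beta)$ is not fibred. Then $\nu_S(e^{-\lambda_S})$ is the expression \eqref{const}, with the product restricted to $v\in S$. For $v\notin S_0$ and $\tau\in\cT$, the points of type $\tau$ have volume $q_v^{\kappa(\tau)-1}+O(q_v^{\kappa(\tau)-2})$. It follows that $\omega_v\geq1+b/q_v-O(q_v^{-2})$, and so $\sigma_v^b\omega_v\geq1-O(q_v^{-2})$. All factors are positive and, by \eqref{limit}, the partial products have a finite limit. Therefore the product converges absolutely, and $C=C(\alpha,\beta)>0$.

Suppose instead that $\cT=\{F_j\}$, so that $j\in\{0,1\}$. Then
$$
\nu_S\big(e^{-\lambda_S}\big)=\frac{\rho_k}{2|\Delta_k|^{1/2}}\sum_{z\in\cO_S}\ \prod_{v\in S}\sigma_v\,\omega_v(z).
$$
For $j=1$ we have substituted $y=p_1(z)-u_1x_0$, which preserves the measure on $k_S$ because $u_1$ is an $S$-unit. If $z\in\cO_S$ and $v\notin S$, then $\ell^v(P_{z,y})=\log\max\{1,|y|_v\}\cdot F_j$. Hence $\lambda_v(P_{z,y})=2\log\max\{1,|y|_v\}$ and $\sigma_v\omega_v(z)=1-q_v^{-2}$. Completing the products therefore multiplies the sum by $\prod_{v\notin S}(1-q_v^{-2})$, which tends to $1$. By \eqref{limit}, $C$ is given by \eqref{constfib}, a convergent series of positive terms. This finishes the proof of Theorem \ref{mainthm}.

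\end{document}
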